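\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Mirr}{\mathcal{M}^{\mathrm{irr}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
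\numberwithin{equation}{section}

\begin{document}

\title{Cycles on the moduli space of irreducible stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every nonzero effective cycle of codimension at most $g$ on the moduli space of irreducible $n$-pointed stable curves of genus $g$ is nonzero in rational cohomology. The cycles are detected by Hurwitz--Hodge classes of cyclic covers, whose strict positivity comes from a residue calculation. It follows that the tautological ring of this space is one-dimensional in its top degree $g$, which proves a conjecture of Janda and Wang on topological recursion relations. The same calculation shows that every nonzero effective cycle of codimension at most $g-2$ on $\cM_g$ is nonzero in cohomology. Both bounds are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

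Faber's conjectures \cite{Fab} compare the tautological ring of $\cM_g$ with the cohomology of a projective manifold of dimension $g-2$. Looijenga \cite{Loo} showed that the ring vanishes above degree $g-2$ and has dimension at most one in that degree. To see that this last group is nonzero one needs a way to integrate, and Faber found one in the class $\lambda_g\lambda_{g-1}$, which vanishes on the boundary of $\Mbar_g$. The top tautological groups have since been determined for stable curves, curves of compact type and curves with rational tails \cite{Gra-Vak, Fab-Pan}, for further partial compactifications \cite{Cav-Yan}, and for $\cM_{g,n}$ \cite{BSZ}. For the open spaces among these, the integration comes from Chern classes of the Hodge bundle.

This paper concerns the open substack
$$\Mirr_{g,n}\subset \Mbar_{g,n}$$
of \emph{irreducible} stable curves. Its smallest stratum parameterizes rational curves with $g$ nodes. The corresponding \emph{bouquet class}
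$$B_{g,n}\in R^g(\Mbar_{g,n})$$
is the pushforward of $1$ under the gluing map $\Mbar_{0,n+2g}\to\Mbar_{g,n}$. The Hodge bundle pulls back to a trivial bundle on $\Mbar_{0,n+2g}$, so its Chern classes cannot detect $B_{g,n}$.

The bouquet class appears in the topological recursion relations, which express a monomial of degree $g$ in the $\psi$ classes by boundary classes \cite{CJWZ}. Janda and Wang \cite{Jan-Wan} constructed such relations in which $B_{g,n}$ has the coefficient predicted by Kimura and Liu \cite{Kim-Liu}, and conjectured that the coefficient does not depend on the relation chosen. Precisely, \cite[Conjecture 3]{Jan-Wan} asserts that in a relation
\begin{equation}\label{JW-conj}
0=c\cdot B_{g,n}+\cdots
\end{equation}
one must have $c=0$. Here the omitted terms are decorated strata with at least two vertices, no $\kappa$ classes, and $\psi$-degree less than $h+\delta_{h,0}$ at each vertex of genus $h$.

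\subsection{Summary of results}

We work over $\bC$, assume $2g-2+n>0$, and take cohomology and Chow groups with rational coefficients. Our main result applies to all subvarieties of $\Mirr_{g,n}$, whether or not their classes are tautological.

\begin{theorem}[Non-vanishing, Theorem \ref{nonvanishing}]\label{Thm-main}
Every nonzero effective cycle of codimension $k\leq g$ on $\Mirr_{g,n}$ has nonzero class in $H^{2k}(\Mirr_{g,n})$, and hence in $A^k(\Mirr_{g,n})$.
\end{theorem}

Let $R^*(\Mirr_{g,n})$ be the image of $R^*(\Mbar_{g,n})$ in $A^*(\Mirr_{g,n})$. The results of \cite{Gra-Vak, Fab-Pan} bound this ring from above in degrees $\geq g$. Theorem \ref{Thm-main} supplies the matching lower bound.

\begin{theorem}[Top degree, Theorem \ref{socle}]\label{Thm-socle}
We have $R^d(\Mirr_{g,n})=0$ for $d>g$, and
$$R^g(\Mirr_{g,n})=\bQ\cdot B_{g,n}\cong\bQ.$$
The conjecture of Janda and Wang holds. More generally, $c=0$ in any cohomological relation \eqref{JW-conj} whose omitted terms are supported on reducible curves.
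\end{theorem}

The vanishing in degree $g+1$, applied to complete intersections, shows that the bound in Theorem \ref{Thm-main} is sharp. We also express every tautological class of degree $g$ as an explicit multiple of $B_{g,n}$, extending the formula of \cite{Jan-Wan} to $\kappa$ classes. For $n\geq1$, the resulting pairing on $R^*(\Mirr_{g,n})$ is perfect exactly when $g\leq2$.

The positivity argument applies equally to smooth curves.

\begin{theorem}[Smooth curves, Theorem \ref{smooth}]\label{Thm-smooth}
Let $g\geq2$. For every subvariety $Z\subset\cM_g$ of codimension $g-2$, with closure $\overline Z\subset \Mbar_g$,
$$\int_{\overline Z}\lambda_g\lambda_{g-1}>0.$$
Every nonzero effective cycle of codimension $k\leq g-2$ on $\cM_g$ has nonzero class in $H^{2k}(\cM_g)$.
\end{theorem}

This bound is sharp by \cite{Loo}. For divisors the non-vanishing is classical, since a complete curve passes through a general point of $\cM_g$ when $g\geq3$. In higher codimension, the earlier results known to us concern particular loci whose classes can be computed, such as the hyperelliptic locus \cite{Fab}.

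For irreducible curves, the role of $\lambda_g\lambda_{g-1}$ is played by the next-to-top Chern class $\Theta$ of a sum of two conjugate Hurwitz--Hodge bundles. The descendent integrals of $\Theta$ were computed by J.~Zhou \cite{Zhou}. Its vanishing on reducible curves is due to Z.~Zhou and Zong \cite[Proposition 5.4]{Zho-Zon}, who used it to evaluate integrals over double ramification cycles. We prove that $\Theta$ is strictly positive over every subvariety of codimension $g$ that meets $\Mirr_{g,n}$, once there are enough markings and the degree of the cover is a large enough prime. Semipositivity of Chern forms of the type we use goes back to Bott and Chern \cite{Bot-Che}, and was applied to the Hodge bundle by Keel and Sadun \cite{Kee-Sad}. The new step is the transversality statement in Lemma \ref{residue}.

Section 2 introduces the moduli spaces and bundles. Section 3 treats the vanishing of $\Theta$ and Section 4 its positivity, which together give Theorem \ref{Thm-main}. The tautological ring is studied in Section 5, and smooth curves in Section 6.

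\section{Geometry}

A \emph{subvariety} of a Deligne--Mumford stack is an integral closed substack. The letter $Y$ always denotes a smooth connected projective variety. Each subvariety of the proper stacks below is the image of a generically finite map from some $Y$. We freely replace $Y$ by a smooth projective generically finite cover, since this is injective on cohomology and multiplies Chern numbers by a positive integer. Put
$$N:=2g-2+n.$$
A subvariety of codimension $g$ in $\Mbar_{g,n}$ has dimension $N-1$.

\subsection{Irreducible curves}

For $0\leq r\leq g$, let
$$\xi_r:\Mbar_{g-r,n+2r}\to\Mbar_{g,n}$$
glue the last $2r$ markings in pairs. This map is finite, and $\xi_r^{-1}(\Mirr_{g,n})=\Mirr_{g-r,n+2r}$. By definition $B_{g,n}=\xi_{g*}(1)$.

A \emph{splitting} is a stable graph $\Gamma$ with two vertices and no loops. Let $\xi_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$ be its gluing map. A reducible stable curve is a union of two connected subcurves without common components, as one sees by removing a leaf from a spanning tree of its dual graph. Hence the images of the maps $\xi_\Gamma$ cover the complement of $\Mirr_{g,n}$.

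\begin{lemma}\label{descend}
Let $\gamma\in H^{2N-2}(\Mbar_{g,n})$ satisfy $\xi_\Gamma^*\gamma=0$ for all splittings $\Gamma$. If $\alpha\in H^{2g}(\Mbar_{g,n})$ restricts to zero on $\Mirr_{g,n}$, then $\int\gamma\cdot\alpha=0$.
\end{lemma}

\begin{proof}
By \cite[8.2.7, 8.2.8]{Del}, the kernel of the restriction to $\Mirr_{g,n}$ is the sum of the images of the Gysin maps $\xi_{\Gamma*}$. The result applies because the coarse spaces are projective rational homology manifolds. Now use the projection formula.
\end{proof}

\subsection{Cyclic covers}\label{covers}

Let $p$ be an odd prime, and let $a=(a_1,\dots,a_n)$ be integers with $0<a_i<p$ whose sum is divisible by $p$. Denote by $\Hbar_{g,a}$ the stack of admissible $\bZ/p$-covers $\tC\to C$ of $n$-pointed stable curves of genus $g$, with monodromy $a_i$ at the marking $x_i$. It is a smooth proper Deligne--Mumford stack. The map
$$\epsilon:\Hbar_{g,a}\to\Mbar_{g,n}$$
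is flat and quasi-finite, and \'etale over $\cM_{g,n}$ \cite{ACV}.

Suppose that $C$ is smooth, with canonical bundle $K$, and put $D=\sum x_i$. A cover of $C$ is given by a line bundle $M$ with
\begin{equation}\label{root}
M^{\otimes p}\cong\cO_C\Big(\sum a_ix_i\Big).
\end{equation}
For a fixed faithful character $\chi$ of $\bZ/p$, suitably normalized, the $\chi$- and $\chi^{-1}$-eigenspaces of $H^0(\omega_{\tC})$ are $H^0(P)$ and $H^0(Q)$, where
\begin{equation}\label{PQ}
P=K\otimes M,\qquad Q=K\otimes M^{-1}(D);
\end{equation}
see \cite[\S3]{Esn-Vie}. The product of two such forms is an invariant quadratic differential on $\tC$, and this product is the multiplication map
\begin{equation}\label{mult}
H^0(P)\otimes H^0(Q)\to H^0(K^{2}(D))=T^\vee_{[C]}\cM_{g,n}.
\end{equation}

\subsection{Hurwitz--Hodge bundles}

Consider a family of admissible $\bZ/p$-covers $\tC\to C$ over $Y$, where for the moment some markings may be unramified. Let $\bE_+$ and $\bE_-$ be the $\chi$- and $\chi^{-1}$-eigenbundles of the Hodge bundle of $\tC$, and set
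$$\bV:=\bE_+\oplus\bE_-.$$
Suppose that $C$ is connected of genus $h$, with $b$ ramified markings. Since $p$ is prime, either $\tC$ is connected or its fibers consist of $p$ copies of the fibers of $C$. By Riemann--Roch,
\begin{equation}\label{rank}
\rk\bV=\begin{cases}2h-2+b,&\text{if $\tC$ has connected fibers},\\ 2h,&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{top}
If $\rk\bV>0$, then the top Chern class of $\bV$ vanishes in $H^*(Y)$.
\end{lemma}

\begin{proof}
For connected covers, take the part of degree $\rk \bV$ in the equivariant Mumford relation $c(\bE_+)\,c(\bE_-^\vee)=1$ of \cite{BGP}. In the other case, after an \'etale base change, $\bV$ is the sum of two copies of the Hodge bundle of $C$, and $\lambda_h^2=0$ by \cite{Mum2}.
\end{proof}

\begin{lemma}\label{normalize}
Let $C'$ be obtained by normalizing $C$ along disjoint sections of nodes, and let $\bV'$ be the bundle associated with the induced cover $\tC'\to C'$. Then $c(\bV)=c(\bV')$ in $H^*(Y)$.
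\end{lemma}

\begin{proof}
Form the graph whose vertices are the connected components of a fiber of $\tC'$ and whose edges are the normalized nodes of $\tC$. Taking residues identifies the quotient of the Hodge bundles of $\tC$ and $\tC'$ with the first homology of this graph. This is a flat bundle with finite monodromy, and the group acts on it by flat automorphisms. Its eigenbundles therefore have trivial rational Chern classes.
\end{proof}

On $\Hbar_{g,a}$, with $n\geq1$, all covers are connected and $\rk\bV=N$.

\begin{definition}
We set
$$\Theta:=c_{N-1}(\bV)\in H^{2N-2}(\Hbar_{g,a}).$$
\end{definition}

\section{Vanishing on reducible curves}

We need the following version of \cite[Proposition 5.4]{Zho-Zon}. The argument is theirs, supplemented by the case of a subcurve over which the cover is disconnected.

\begin{proposition}\label{vanishing}
Let $n\geq3$, and let $f:Y\to\Hbar_{g,a}$ be a family of covers whose base curves are all reducible. Then $f^*\Theta=0$.
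\end{proposition}

\begin{proof}
After replacing $Y$, the map to $\Mbar_{g,n}$ lifts to $\Mbar_\Gamma$ for a splitting $\Gamma$. So $C=C_1\cup C_2$, glued along $k\geq1$ sections. Let $C_i$ have genus $g_i$ and $n_i$ special points, counting its markings and the $k$ gluing points. The numbers $N_i=2g_i-2+n_i$ are positive, and $N_1+N_2=N$.

Let $\bV_i$ be the bundle associated with the cover of $C_i$, and $\rho_i$ its rank. By Lemma \ref{normalize},
$$c(\bV)=c(\bV_1)\,c(\bV_2).$$
By Lemma \ref{top}, $c(\bV_i)$ vanishes above degree $\max(\rho_i-1,0)$. There are two cases.

\begin{enumerate}[a)]
\setlength{\parskip}{1ex}
\item $\rho_i\leq N_i$ for both $i$. Then $c(\bV)$ vanishes above degree $(N_1-1)+(N_2-1)=N-2$.

\item $\rho_i>N_i$ for some $i$, say $i=1$. By \eqref{rank}, the cover of $C_1$ is disconnected. Hence $C_1$ carries no marking, the gluing points are unramified, and $\rho_1=2g_1=N_1+2-k$. This forces $k=1$ and $\rho_1=N_1+1$. The cover of $C_2$ is ramified at exactly $n$ of its special points, so
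$$\rho_2=2g_2-2+n=N_2-1,$$
which is positive because $n\geq3$. Again $c(\bV)$ vanishes above degree $N_1+(N_2-2)=N-2$. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{push-vanishing}
If $n\geq3$, then $\xi_\Gamma^*\epsilon_*\Theta=0$ for every splitting $\Gamma$.
\end{corollary}

\begin{proof}
Since $\epsilon$ is flat and proper, $\xi_\Gamma^*\epsilon_*\Theta$ is the pushforward of the cap product of $\Theta$ with the fundamental cycle of $\Mbar_\Gamma\times_{\Mbar_{g,n}}\Hbar_{g,a}$. Apply Proposition \ref{vanishing} to a generically finite cover of each irreducible component.
\end{proof}

\begin{remark}
For $n=2$, the class $\Theta$ restricts to $2\lambda_g\lambda_{g-1}$ on the locus where both markings lie on a rational tail and the cover of the genus $g$ component is disconnected. So the hypothesis $n\geq3$ is needed.
\end{remark}

\section{Positivity on irreducible curves}

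\subsection{Chern forms}\label{forms}

We begin with linear algebra. Let $E$ and $F$ be Hermitian spaces with orthonormal bases $s_1,\dots,s_u$ and $t_1,\dots,t_v$, where $u,v\geq1$. Let $T$ be a complex vector space, and let $\mu:E\otimes F\to T^\vee$ be linear. Put $\beta_{ij}=\mu(s_i\otimes t_j)$, and define matrices of $(1,1)$-forms on $T$ by
\begin{equation}\label{Omega}
(\Omega_E)_{ii'}=\sqrt{-1}\sum_j\beta_{ij}\wedge\overline{\beta_{i'j}},\qquad
(\Omega_F)_{jj'}=\sqrt{-1}\sum_i\beta_{ij}\wedge\overline{\beta_{ij'}}.
\end{equation}
Write $c_k(\Omega)$ for the sum of the principal $k\times k$ minors of $\Omega$.

\begin{lemma}\label{linear}
Suppose that $\dim T=u+v-1$. Then $c_u(\Omega_E)\wedge c_{v-1}(\Omega_F)$ is a nonnegative multiple of the volume form of $T$. It is a positive multiple if there exist $s\in E$ and $t\in F$ with
\begin{equation}\label{span}
\mu(E\otimes t+s\otimes F)=T^\vee.
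\end{equation}
\end{lemma}

\begin{proof}
For $\beta\in T^\vee$, write $|\beta|^2=\sqrt{-1}\,\beta\wedge\bar\beta$. Let $t=\sum z_jt_j$, where the $z_j$ are independent standard complex Gaussian variables. Their moments are
$$\mathbf{E}\big[z_{j_1}\cdots z_{j_k}\bar z_{l_1}\cdots\bar z_{l_k}\big]=\sum_{\sigma\in S_k}\prod_{b=1}^k\delta_{j_b,\,l_{\sigma(b)}}.$$
Permuting the barred one-forms by $\sigma$ introduces the sign of $\sigma$. So for $I\subset\{1,\dots,u\}$,
$$\mathbf{E}\Big[\bigwedge_{i\in I}|\mu(s_i\otimes t)|^2\Big]=\det\big((\Omega_E)_{ii'}\big)_{i,i'\in I}.$$
The same identity holds for $\Omega_F$, with an independent Gaussian vector $s\in E$. Therefore
$$c_u(\Omega_E)\wedge c_{v-1}(\Omega_F)=\sum_{l=1}^v\mathbf{E}\Big[\bigwedge_{i=1}^u|\mu(s_i\otimes t)|^2\wedge\bigwedge_{j\neq l}|\mu(s\otimes t_j)|^2\Big].$$
Each integrand is nonnegative, and it is positive when its $u+v-1$ covectors form a basis of $T^\vee$.

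Suppose that $(s,t)$ satisfies \eqref{span}. The condition is open, so we may assume that $z_l\neq0$ for some $l$. Then $t$ and the $t_j$ with $j\neq l$ span $F$. Since $s\otimes t\in E\otimes t$, the covectors in the $l$-th integrand span $T^\vee$. That integrand is thus positive on an open set.
\end{proof}

Now take a family of nodal curves over $Y$ which is smooth over a dense open set $Y^\circ$. We use two standard facts about the Hodge metric.

\begin{enumerate}[1)]
\setlength{\parskip}{1ex}
\item Griffiths' curvature formula \cite[Theorem 5.2]{Gri}. Let $\omega_i$ be an orthonormal basis of holomorphic one-forms on the fiber over $y\in Y^\circ$. Regard the products $\omega_i\omega_j$ as covectors at $y$ by the Kodaira--Spencer map. Then $\sqrt{-1}$ times the curvature matrix of the Hodge bundle is, up to transposition, a positive constant times $\big(\sqrt{-1}\sum_j\omega_i\omega_j\wedge\overline{\omega_{i'}\omega_j}\big)_{i,i'}$.

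\item A polynomial of degree $\dim Y$ in the Chern forms of the Hodge metric is integrable on $Y^\circ$, and its integral is the corresponding Chern number on $Y$. This holds because the metric is good in the sense of Mumford once the boundary has been made normal crossing; see \cite[Theorems 1.4 and 3.1]{Mum1} and \cite[\S5]{Kol}. The same holds for sums of eigenbundles of a fiberwise cyclic action, because the metric is block diagonal in a frame of eigenvectors and each block is again good.
\end{enumerate}

\begin{proposition}\label{criterion}
Let $Y\to\Hbar_{h,a}$ be a family of covers of $m$-pointed curves whose general member is smooth. Suppose that $\dim Y=2h-3+m$ and that $\bE_+$ and $\bE_-$ have positive rank. Then $\int_Y\Theta\geq0$. The inequality is strict if, at some $y\in Y^\circ$, there are $s\in H^0(P)$ and $t\in H^0(Q)$ such that
$$t\cdot H^0(P)+s\cdot H^0(Q)\subset H^0(K^2(D))$$
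surjects onto $T_y^\vee Y$.
\end{proposition}

\begin{proof}
The Kodaira--Spencer classes of $\tC$ are invariant under the group. So a product of two eigenforms gives a nonzero covector only if their characters are inverse to each other. By 1), the curvatures of $\bE_+$ and $\bE_-$ are therefore given by \eqref{Omega}, where $\mu$ is the composition of \eqref{mult} with the cotangent map of $Y^\circ\to\cM_{h,m}$. If $u$ and $v$ are the two ranks, then
$$\Theta=c_u(\bE_+)c_{v-1}(\bE_-)+c_{u-1}(\bE_+)c_v(\bE_-).$$
Apply Lemma \ref{linear} to each summand, and integrate using 2).
\end{proof}

\subsection{A residue calculation}

To apply Proposition \ref{criterion} to a subvariety, we must make $t\cdot H^0(P)+s\cdot H^0(Q)$ transverse to its conormal space, of which we know only the dimension. We achieve this by moving some zeros of $t$ close to zeros of $s$.

\begin{lemma}\label{residue}
Let $P$ and $Q$ be line bundles on a smooth connected projective curve $C$, with $Q$ base point free, and let $A\subset H^0(P\otimes Q)$ be a subspace. Suppose we are given a nonzero section $s\in H^0(P)$ with simple zeros, and a subset $X$ of these zeros, such that
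\begin{enumerate}[(i)]
\item $A\to(P\otimes Q)|_X$ is injective and $H^0(K)\to K|_X$ is surjective;
\item some $t_0\in H^0(Q)$ vanishes on $X$ and at no other zero of $s$.
\end{enumerate}
Then there is $t\in H^0(Q)$ such that $W=t\cdot H^0(P)+s\cdot H^0(Q)$ satisfies
$$\dim W=h^0(P)+h^0(Q)-1,\qquad W\cap A=0.$$
\end{lemma}

\begin{proof}
Choose $t_1\in H^0(Q)$ vanishing at no point of $X$, and put $t=t_0+\eta t_1$ for a small $\eta\neq0$. Then $s$ and $t$ have no common zero. If $ts'+st'=0$, then $s'$ vanishes at all zeros of $s$, so $(s',t')$ is a multiple of $(s,-t)$. This gives the dimension of $W$.

For $q\in H^0(P\otimes Q)$ and $\omega\in H^0(K)$, define
$$b_\eta(q,\omega):=\sum_{s(x)=0}\Res_x\frac{q\,\omega}{s\,t}.$$
If $q=st'$, the one-form is regular at the zeros of $s$. If $q=ts'$, it has no poles elsewhere, and the sum vanishes by the residue theorem. Hence $b_\eta(W,H^0(K))=0$.

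At a point $x\in X$ we have $t(x)=\eta t_1(x)$. At the other zeros of $s$, the residues stay bounded as $\eta\to0$. Thus
$$\lim_{\eta\to0}\eta\, b_\eta(q,\omega)=\sum_{x\in X}\Res_x\frac{q\,\omega}{s\,t_1}.$$
In local trivializations, the right side is $\sum_{x\in X}c_x\,q(x)\omega(x)$ with all $c_x\neq0$. By (i), it defines an injective map $A\to H^0(K)^\vee$. The same is then true of $b_\eta$ for small $\eta\neq0$, and so $W\cap A=0$.
\end{proof}

\subsection{Strict positivity}

In this subsection we assume that
$$g\geq1,\qquad n\geq g+3.$$
For each prime $p>n$ we take the monodromies $a=(1,\dots,1,p-n+1)$, and set
$$\gamma^{(p)}:=\epsilon_*\Theta\in H^{2N-2}(\Mbar_{g,n}).$$

\begin{proposition}\label{positive}
Let $Z\subset\Mbar_{g,n}$ be a subvariety of codimension $g$ which meets $\Mirr_{g,n}$. Then
\begin{enumerate}[1)]
\item $\int_Z\gamma^{(p)}\geq0$ for all primes $p>n$;
\item $\int_Z\gamma^{(p)}>0$ for all sufficiently large primes $p$.
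\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the general curve in $Z$ has $r$ nodes, and put $h=g-r$ and $m=n+2r$. Note that
$$\dim Z=N-1=2h-3+m.$$
Since $\epsilon$ is flat and quasi-finite, $\int_Z\gamma^{(p)}$ is a positive combination of the integrals of $\Theta$ over the components of $\epsilon^{-1}(Z)$, each of which dominates $Z$.

1) Let $Y$ be a generically finite cover of one component. We may assume that the $r$ nodes form sections over $Y$. Normalize along them; by Lemma \ref{normalize}, this does not change $c(\bV)$. If one of these nodes is unramified, then $\rk\bV'\leq N-2$ by \eqref{rank}, and $\Theta$ vanishes on $Y$. Otherwise we obtain a generically smooth family with monodromies
$$(a,b_1,p-b_1,\dots,b_r,p-b_r),\qquad 0<b_j<p.$$
Their sum is $(r+1)p$, so $\deg M=r+1$, and \eqref{PQ} gives
\begin{equation}\label{degrees}
\deg P=2h-1+r,\quad h^0(P)=g,\qquad \deg Q=2h-3+n+r,\quad h^0(Q)=g+n-2.
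\end{equation}
Now Proposition \ref{criterion} gives $\int_Y\Theta\geq0$.

2) Write $Z=\xi_r(Z')$ for a subvariety $Z'\subset\Mbar_{h,m}$. It has codimension $h$ and meets $\cM_{h,m}$. Fix a smooth point $(C,D)$ of $Z'\cap\cM_{h,m}$, and let
$$A\subset H^0(K^2(D)),\qquad\dim A=h,$$
be the conormal space of $Z'$ at that point.

Let $X\subset C$ consist of $h$ general points. Evaluation at $X$ is then an isomorphism on both $A$ and $H^0(K)$. Choose $g-1$ further distinct points, with sum $S$, and put
$$P=\cO_C(X+S),\qquad Q=K^2(D)\otimes P^{-1}.$$
These bundles have the degrees in \eqref{degrees}. Let $s$ be the section of $P$ with divisor $X+S$. Since $n\geq g+3$, we have $\deg Q\geq3h$, so $Q$ and $Q(-X)$ are base point free. In particular, some section of $Q(-X)$ vanishes at no point of $S$. Lemma \ref{residue} now provides $t$ such that
\begin{equation}\label{complement}
\big(t\cdot H^0(P)+s\cdot H^0(Q)\big)+A=H^0(K^2(D)).
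\end{equation}
Indeed, the two summands meet in zero and have dimensions $2h-3+m$ and $h$.

All line bundles with the degrees in \eqref{degrees} are nonspecial. So $H^0(P)$ and $H^0(Q)$ form vector bundles as $P$ varies, and \eqref{complement} has a solution $(s,t)$ for all $M=P\otimes K^{-1}$ in a nonempty open set $U\subset\Pic^{r+1}(C)$. The set $U$ does not depend on $p$.

Take the monodromies $a'=(a,1,p-1,\dots,1,p-1)$. The corresponding solutions $M$ of \eqref{root} form a coset of the $p$-torsion subgroup of the Jacobian in $\Pic^{r+1}(C)$. For a fixed flat metric, every point lies within distance $O(1/p)$ of such a coset. So for large $p$ some solution lies in $U$. It defines a point of $\Hbar_{h,a'}$ over $(C,D)$.

The map to $\Mbar_{h,m}$ is \'etale at this point. Let $\widetilde Z$ be the component of the preimage of $Z'$ passing through it, and let $Y\to\widetilde Z$ be a generically finite cover. By \eqref{complement}, the surjectivity condition of Proposition \ref{criterion} holds at our point of $\widetilde Z$. It is an open condition, so it also holds at a point over which $Y\to\widetilde Z$ is \'etale. Thus $\int_Y\Theta>0$.

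Finally, glue in pairs the points of $\tC$ over the last $2r$ markings. The monodromies in each pair are opposite, so we obtain a family of admissible covers $Y\to\Hbar_{g,a}$. It is generically finite onto a component of $\epsilon^{-1}(Z)$. By Lemma \ref{normalize}, $\Theta$ has positive integral over this component. Together with the proof of 1), this gives 2).
\end{proof}

\subsection{The evaluation class}

We return to arbitrary $g$ and $n$.

\begin{theorem}[Evaluation class]\label{evaluation}
There is an algebraic class $\gamma_{g,n}\in H^{2N-2}(\Mbar_{g,n})$ such that
\begin{enumerate}[1)]
\item $\xi_\Gamma^*\gamma_{g,n}=0$ for every splitting $\Gamma$;
\item $\int_Z\gamma_{g,n}>0$ for every subvariety $Z$ of codimension $g$ which meets $\Mirr_{g,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g=0$, take the class of a point. Suppose that $g\geq1$ and $n\geq g+3$. Choose finitely many of the classes $\gamma^{(p)}$ whose linear span contains all of them, and let $\gamma_{g,n}$ be their sum. Property 1) is Corollary \ref{push-vanishing}. If 2) failed for some $Z$, then each chosen class would integrate to zero over $Z$, by Proposition \ref{positive} 1). The same would then hold for every $\gamma^{(p)}$, contradicting Proposition \ref{positive} 2).

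For smaller $n$, define $\gamma_{g,n}=\pi_*\gamma_{g,n+1}$ by descending induction, where $\pi$ forgets the last marking. The class $\xi_\Gamma^*\pi_*\gamma_{g,n+1}$ is a sum of pushforwards of the classes $\xi_{\Gamma'}^*\gamma_{g,n+1}$, where $\Gamma'$ is obtained by adding a leg to one vertex of $\Gamma$. This proves 1). For $Z$ as in 2), the flat pullback $\pi^*Z$ is effective and has a component meeting $\Mirr_{g,n+1}$. Such components contribute positively to $\int_{\pi^*Z}\gamma_{g,n+1}$, and the others contribute zero by 1).
\end{proof}

\begin{corollary}\label{ample}
Let $Z\subset\Mbar_{g,n}$ be a subvariety of codimension $k\leq g$. Then $\int_Z\kappa_1^{g-k}\gamma_{g,n}\geq0$, with equality if and only if every curve in $Z$ is reducible.
\end{corollary}

\begin{proof}
If every curve in $Z$ is reducible, use Theorem \ref{evaluation} 1). Otherwise, recall that $\kappa_1$ is ample on the coarse space. A positive multiple of $\kappa_1^{g-k}\cap[Z]$ is represented by the intersection of $Z$ with $g-k$ general very ample divisors. This intersection is nonempty, and all its components meet $\Mirr_{g,n}$. Now use Theorem \ref{evaluation} 2).
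\end{proof}

\begin{theorem}[Non-vanishing]\label{nonvanishing}
Every nonzero effective cycle of codimension $k\leq g$ on $\Mirr_{g,n}$ has nonzero class in $H^{2k}(\Mirr_{g,n})$.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of the cycle, and put $\alpha=\kappa_1^{g-k}[Z]$. By Corollary \ref{ample}, $\int\gamma_{g,n}\cdot\alpha>0$. By Lemma \ref{descend}, $\alpha$ does not restrict to zero on $\Mirr_{g,n}$, so neither does $[Z]$.
\end{proof}

\section{The tautological ring of $\Mirr_{g,n}$}

\subsection{Top degree}

Decorated strata with more than one vertex restrict to zero on $\Mirr_{g,n}$. So $R^d(\Mirr_{g,n})$ is spanned by the classes $\xi_{r*}(\theta)$, where $\theta$ is a monomial of degree $d-r$ in the $\psi$ and $\kappa$ classes of $\Mbar_{g-r,n+2r}$. Our convention is $\kappa_b=\pi_*(\psi_{n+1}^{b+1})$.

\begin{theorem}[Top degree]\label{socle}
We have $R^d(\Mirr_{g,n})=0$ for $d>g$. The group $R^g(\Mirr_{g,n})$ is one-dimensional, is spanned by $B_{g,n}$, and injects into cohomology. If $c\cdot B_{g,n}$ is cohomologous on $\Mbar_{g,n}$ to a class supported on reducible curves, then $c=0$.
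\end{theorem}

\begin{proof}
By \cite[Proposition 2]{Fab-Pan}, a monomial in $\psi$ and $\kappa$ classes of degree at least $\max(h,1)$ on $\Mbar_{h,m}$ is a combination of decorated boundary strata. Let $d\geq g$ and $r<g$. Then $\deg\theta=d-r\geq g-r$, so on $\Mirr_{g,n}$ the class $\xi_{r*}(\theta)$ is a combination of classes of the same form with larger $r$. When $r=g$, the same result shows that $\xi_{g*}(\theta)$ restricts to zero unless $\deg\theta=0$. Hence $R^d=0$ for $d>g$, and $R^g$ is spanned by $B_{g,n}$.

On $\Mirr_{g,n}$, the class $B_{g,n}$ is represented by a nonzero effective cycle of codimension $g$. It is nonzero in cohomology by Theorem \ref{nonvanishing}, and the remaining assertions follow.
\end{proof}

The omitted terms in \eqref{JW-conj} have at least two vertices, so they are supported on reducible curves. This proves the conjecture of Janda and Wang, and with it Theorem \ref{Thm-socle}.

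\subsection{Intersection numbers}

By Theorem \ref{socle}, each $\alpha\in R^g(\Mirr_{g,n})$ determines a unique number $\langle\alpha\rangle_g$ with $\alpha=\langle\alpha\rangle_g\cdot B_{g,n}$. Since $\xi_{r*}B_{g-r,n+2r}=B_{g,n}$, we have
\begin{equation}\label{loops}
\langle\xi_{r*}\theta\rangle_g=\langle\theta\rangle_{g-r}.
\end{equation}
It remains to evaluate monomials in $\psi$ and $\kappa$. For $b_1,\dots,b_m\geq0$, put
$$\kappa_{b_1,\dots,b_m}:=\sum_{\sigma\in S_m}\ \prod_{c\text{ cycle of }\sigma}\kappa_{\sum_{j\in c}b_j}.$$
These classes span the polynomials in $\kappa$, by induction on $m$.

\begin{proposition}\label{numbers}
If $\sum k_i+\sum b_j=g\geq1$, then
$$\Big\langle\kappa_{b_1,\dots,b_m}\prod_{i=1}^n\psi_i^{k_i}\Big\rangle_g=\frac{(2g-3+n+m)!}{(2g-3+n)!}\cdot\frac1{8^g\prod_i(2k_i+1)!!\prod_j(2b_j+1)!!}.$$
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{Jan-Wan}, there is a relation on $\Mbar_{g,n+m}$ of the form
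$$\prod_i\psi_i^{k_i}\prod_j\psi_{n+j}^{b_j}=\frac{B_{g,n+m}}{8^g\prod_i(2k_i+1)!!\prod_j(2b_j+1)!!}+\sum_\Gamma\xi_{\Gamma*}(\alpha_\Gamma),$$
where $\Gamma$ runs over splittings. Indeed, the other terms in that theorem have $\psi$-degree less than $h+\delta_{h,0}$ at each vertex of genus $h$ and no $\kappa$ classes, so they have at least two vertices.

Multiply by $\prod_j\psi_{n+j}$ and forget the last $m$ markings. The left side becomes $\kappa_{b_1,\dots,b_m}\prod\psi_i^{k_i}$; see \cite[\S1]{Arb-Cor}. By the dilaton equation, $B_{g,n+m}$ contributes $N(N+1)\cdots(N+m-1)B_{g,n}$.

If both vertices of $\Gamma$ remain stable, then the term of $\Gamma$ is still supported on reducible curves. Otherwise, some vertex has genus zero, $l$ forgotten legs, and at most two other half-edges. Its moduli space has dimension at most $l-1$, so the product of its $l$ classes $\psi_{n+j}$ is zero.
\end{proof}

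The factorials here are of the same kind as those in Faber's intersection number formula \cite{Fab} and in Maulik's evaluation of the descendent invariants of $\mathcal{A}_n$ \cite{Mau}.

\subsection{The pairing}

\begin{proposition}
Let $n\geq1$. The pairing $\langle\alpha\cdot\beta\rangle_g$ on $R^*(\Mirr_{g,n})$ is perfect if and only if $g\leq2$. For $g\geq3$, its kernel in degree $g-1$ has dimension at least $n$.
\end{proposition}

\begin{proof}
For $g\leq1$ the claim follows from Theorem \ref{socle}. Let $\delta=\frac12\xi_{1*}(1)$. On the irreducible loci we have
$$\kappa_1=12\lambda_1-\delta+\sum_i\psi_i,\qquad \xi_r^*\lambda_1=\lambda_1,\qquad\xi_r^*\delta=\delta-\sum_{j>n}\psi_j,$$
and also $\delta=10\lambda_1$ in genus two \cite{Mum2}. In particular, $R^1$ is spanned by $\lambda_1$, $\delta$ and the $\psi_i$.

\begin{enumerate}[a)]
\setlength{\parskip}{1ex}
\item $g=2$. From \eqref{loops} and Proposition \ref{numbers} we find, for $i\neq j$,
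$$\langle\psi_i^2\rangle_2=\tfrac1{960},\qquad\langle\psi_i\psi_j\rangle_2=\tfrac1{576},\qquad\langle\psi_i\delta\rangle_2=\tfrac1{48},\qquad\langle\delta^2\rangle_2=\tfrac12\big(\tfrac12-\tfrac2{24}\big)=\tfrac5{24}.$$
The classes $\psi_i-\delta/10$ are orthogonal to $\delta$. Their Gram matrix is $-\frac1{2880}(2I+J)$, where $J$ is the matrix of ones, and this is negative definite. So $\delta,\psi_1,\dots,\psi_n$ form a basis of $R^1$, and the pairing is perfect.

\item $g\geq3$. Let $\xi=\xi_{g-2}$. By a) and the formulas above, the classes $\xi^*\lambda_1$, $\xi^*\delta$ and $\xi^*\psi_i$ are linearly independent. So $\xi^*$ is injective on $R^1$. By a) and the projection formula, every linear form on $R^1(\Mirr_{g,n})$ is then given by pairing with a class $\xi_*(y)$, where $y$ has degree one.

Choose $y_i$ so that $\psi_i^{g-1}-\xi_*(y_i)$ pairs to zero with $R^1$. These $n$ classes restrict to $\psi_i^{g-1}$ on $\cM_{g,n}$, where they are linearly independent by \cite{BSZ}. \qedhere
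\end{enumerate}
\end{proof}

\section{Smooth curves}

We now apply Lemmas \ref{linear} and \ref{residue} to the Hodge bundle itself.

\begin{theorem}[Smooth curves]\label{smooth}
Let $g\geq2$. Then $\int_{\overline Z}\lambda_g\lambda_{g-1}>0$ for every subvariety $Z\subset\cM_g$ of codimension $g-2$. Every nonzero effective cycle of codimension $k\leq g-2$ on $\cM_g$ has nonzero class in $H^{2k}(\cM_g)$.
\end{theorem}

\begin{proof}
We have $\dim Z=2g-1$. Use Lemma \ref{linear} with $E=F=H^0(K)$, together with facts 1) and 2) of Section \ref{forms}, on a generically finite cover of $\overline Z$. It then suffices to find a smooth point $[C]$ of $Z$ and forms $s,t\in H^0(K)$ such that $t\cdot H^0(K)+s\cdot H^0(K)$ surjects onto $T^\vee_{[C]}Z$.

\begin{enumerate}[a)]
\setlength{\parskip}{1ex}
\item Every curve in $Z$ is hyperelliptic. By dimension, $Z$ is the whole hyperelliptic locus. Its cotangent space is the space of invariant quadratic differentials, namely $H^0(\bP^1,\cO(2g-2))$, and $H^0(K)=H^0(\bP^1,\cO(g-1))$. Any coprime $s$ and $t$ will do.

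\item The general curve $C$ in $Z$ is not hyperelliptic. Let $A\subset H^0(K^2)$ be the conormal space at $[C]$, which has dimension $g-2$. Consider pairs $(X,[s])$, where $X$ is a tuple of $g-2$ distinct points imposing independent conditions on $K$, and $s\in H^0(K)$ is a nonzero form vanishing on $X$. Such pairs form a $\bP^1$-bundle over an open subset of $C^{g-2}$.

By the general position theorem \cite[Chapter III, \S1]{ACGH}, a general canonical divisor consists of distinct points, any $g-1$ of which impose independent conditions on $K$. In particular, the $\bP^1$-bundle dominates $\bP H^0(K)$. For a general pair, the divisor of $s$ therefore has this property, and $A\to K^2|_X$ is injective.

Choose $t_0\in H^0(K(-X))$ not proportional to $s$. It vanishes at no other zero of $s$, since any $g-1$ zeros determine $s$ up to a scalar. Lemma \ref{residue}, with $P=Q=K$, gives $t$ such that $t\cdot H^0(K)+s\cdot H^0(K)$ has dimension $2g-1$ and meets $A$ in zero. It thus maps isomorphically onto $H^0(K^2)/A=T^\vee_{[C]}Z$.
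\end{enumerate}

This proves the first assertion. The class $\lambda_g\lambda_{g-1}$ pulls back to zero under the gluing map of each boundary divisor of $\Mbar_g$ \cite{Fab}. The second assertion now follows from the arguments of Lemma \ref{descend}, Corollary \ref{ample} and Theorem \ref{nonvanishing}, with $\kappa_1^{g-2-k}\lambda_g\lambda_{g-1}$ in place of $\kappa_1^{g-k}\gamma_{g,n}$.
\end{proof}

\begin{remark}
The evaluation class $\lambda_g$ for curves of compact type is not strictly positive in this sense. For $g\geq3$, the double covers of a fixed elliptic curve sweep out a locus of dimension $2g-3\geq g$ in $\cM_g$. The Hodge bundle of this family has a trivial summand, so $\lambda_g$ integrates to zero over the closure of any $g$-dimensional subvariety of the locus.
\end{remark}

\end{document}
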